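\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\tl}{\triangleleft}
\newcommand{\tr}{\triangleright}

\title[$L$-Functionals and the Dolbeault Complex]{$L$-Functionals and the Dolbeault Complex of the $A$-Series Full Quantum Flag Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'O Buachalla and Somberg proved that Lusztig's positive root vectors, for a nice reduced decomposition in type $A_n$, span a quantum tangent space whose differential calculus has classical dimension and $q$-deforms the anti-holomorphic Dolbeault complex of the full flag manifold. We give a short proof of their theorem. The root vectors are normalised entries of a triangular quantum matrix, all relations of the quantum exterior algebra are instances of one formula, and this formula is the multiplication rule of an iterated smash product. We need neither generators for the classifying ideal, nor the diamond lemma, nor a Poincar\'e--Birkhoff--Witt theorem. The comparison with the Heckenberger--Kolb complex and the quantum Borel--Weil theorem follow quickly.
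\end{abstract}

\maketitle

\section{Introduction}

Covariant first-order differential calculi on quantum groups are plentiful, but their higher forms are hard to control. Even when the one-forms have classical rank, the maximal prolongation can be much smaller than an exterior algebra, as Schm\"udgen and Sch\"uler observed for $\mathrm{SL}_q(2)$ and $\mathrm{SL}_q(3)$ \cite{SS1}. Heckenberger and Kolb showed that no such collapse occurs for their calculi on the irreducible quantum flag manifolds \cite{HKdR}.

\'O Buachalla and Somberg \cite{OS} went beyond the irreducible case. They take Lusztig's positive root vectors in $U_q(\mathfrak{sl}_{n+1})$ for the reduced decomposition
\begin{equation}\label{eqn:word}
w_0=(s_ns_{n-1}\cdots s_1)(s_ns_{n-1}\cdots s_2)\cdots(s_ns_{n-1})s_n,
\end{equation}
or for its image under the symmetry of the Dynkin diagram. These are the two \emph{nice} decompositions. Their main theorem, which we reprove for every $n$ and every real $q\neq 0,\pm1$, makes the following assertions. The root vectors span a quantum tangent space (Corollary \ref{cor:tangent}). The quantum exterior algebra of its maximal prolongation has an explicit quadratic presentation in terms of the root system (Theorem \ref{thm:relations}). The ordered monomials form a basis of this algebra (Theorem \ref{thm:basis}). Finally, on the full quantum flag manifold one obtains a $q$-deformed Dolbeault complex of classical dimension (Theorem \ref{thm:flag}).

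Most of the work in \cite{OS} concerns the presentation and the basis. A generating set is found for the ideal that classifies the calculus, and relations are computed from it in five cases. Each family of relations is then multiplied by the matrix generators, to check that nothing new appears. Lastly, the cubic overlap ambiguities are resolved case by case, so that the diamond lemma applies.

We replace these steps with three observations. First, up to invertible diagonal factors, the root vectors are entries of the triangular matrix of $L$-functionals. This gives their coproducts at once, and shows that products of two root vectors can be put in order. Second, a single evaluation produces one relation for each pair of roots, and the possibility of ordering leaves no room for any others. Thus the span of our relations is automatically stable under the coordinate algebra. Third, this stability is what is needed to adjoin the generators one column at a time by a smash product, and this gives the dimension. Besides the general theory of covariant calculi, the argument uses only the standard $R$-matrix of $\OO_q(\mathrm{SU}_{n+1})$. No result of \cite{OS} is assumed.

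The individual tools are not new. The $L$-functionals are due to Faddeev, Reshetikhin and Takhtajan \cite{FRT}, and their link with root vectors is well known \cite{Jimbo,KS,Kr}. The closest precedent for our method is the work of Schm\"udgen and Sch\"uler \cite{SS1,SS2}. They read the two-forms off from products of tangent vectors, and construct calculi on $\mathrm{SL}_q(N)$ whose tangent vectors satisfy quadratic-linear relations and whose higher forms have classical dimension. Schm\"udgen also used $L$-functionals to induce calculi on quantum homogeneous spaces \cite{Sch}. Our smash product is a twisted, triangular version of the braided tensor product description of quantum matrix algebras (see \cite{Majid,BZ}), and the identity that makes it work is Manin's \cite{Manin}. More recently, Benner has used a dual description of maximal prolongations to recover the classical dimension for quantum projective spaces \cite{Benner}. Carotenuto, Hohlweg and Papi have classified, in all types, the reduced decompositions that give tangent spaces in $U_q(\mathfrak g)$ \cite{CHP}; their theorem concerns the first-order statement.

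\subsection{Summary of the Paper}
In \S2 we fix notation and state the standard facts that we use. In \S3 we establish the tangent space, the relations and the basis. In \S4 we restrict the calculus to the quantum Grassmannians and to the full quantum flag manifold, and in \S5 we deduce the Borel--Weil theorem. An appendix computes the root vectors of \eqref{eqn:word} from the braid group action. We do not revisit the Frobenius and Koszul properties that \cite{OS} derives from the main theorem, or its low rank study of other decompositions.

\section{Preliminaries}

This section collects the textbook material on which the proof rests. We work over $\bC$ and use Sweedler notation. For a Hopf algebra $A$, we write $A^\circ$ for the Hopf dual, $A^+:=\ker\e$, and $X\tr a:=a_{(1)}\langle X,a_{(2)}\rangle$ for $X\in A^\circ$, $a\in A$.

\subsection{Tangent Spaces and Maximal Prolongations}

A \emph{tangent space} is a finite-dimensional subspace $T\subseteq A^\circ$ such that $\langle T,1\rangle=0$ and $\Delta(T)\subseteq(T\oplus\bC1)\otimes A^\circ$. Its annihilator $I$ in $A^+$ is a right ideal, so the \emph{cotangent space} $\Lambda^1:=A^+/I\cong T^*$ is a right $A$-module. We denote the action by $\tl$, and extend it diagonally to tensor powers. Let $[a]\in\Lambda^1$ be the class of $a-\e(a)1$. Then
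\begin{equation}\label{eqn:bracket}
[ab]=[a]\tl b+\e(a)[b].
\end{equation}
If $\{X_s\}$ and $\{e_s\}$ are dual bases of $T$ and $\Lambda^1$, then $[a]=\sum_s\langle X_s,a\rangle e_s$, and we put
\begin{equation}\label{eqn:omega}
\omega(a):=[a_{(1)}]\otimes[a_{(2)}]=\sum_{s,t}\langle X_sX_t,a\rangle\, e_s\otimes e_t.
\end{equation}
Applying \eqref{eqn:bracket} in both tensor factors gives, for $x\in A^+$ and $a\in A$,
\begin{equation}\label{eqn:product}
\omega(xa)=\omega(x)\tl a+[a_{(1)}]\otimes([x]\tl a_{(2)})+([x]\tl a_{(1)})\otimes[a_{(2)}].
\end{equation}
In particular, $I^{(2)}:=\omega(I)$ is an $A$-submodule of $\Lambda^1\otimes\Lambda^1$. The \emph{quantum exterior algebra} $\Lambda^\bullet$ is the tensor algebra of $\Lambda^1$ modulo the ideal generated by $I^{(2)}$. It is a right $A$-module algebra.

The tangent space determines a left-covariant first-order calculus \cite{Wor}. Its maximal prolongation is $\Omega^\bullet=A\otimes\Lambda^\bullet$, with
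\begin{equation}\label{eqn:dga}
ya=a_{(1)}(y\tl a_{(2)}),\qquad \adel a=a_{(1)}[a_{(2)}],\qquad \adel[a]=-[a_{(1)}]\wedge[a_{(2)}],
\end{equation}
for $a\in A$ and $y\in\Lambda^\bullet$; see \cite[\S1]{SS1}. For a subalgebra $B\subseteq A$, the \emph{restriction} $\Omega^\bullet(B)$ is the differential subalgebra of $\Omega^\bullet$ generated by $B$. The \emph{dimension} of a left $B$-module $\mathcal F$ is that of the vector space $\mathcal F/B^+\mathcal F$, where $B^+:=B\cap A^+$.

\subsection{The Quantum Group and its $L$-Functionals}

Fix a real number $q\neq0,\pm1$, and put $\nu:=q-q^{-1}$ and $N:=n+1$. From now on $A:=\OO_q(\mathrm{SU}_N)$. It is generated by elements $u_{ij}$, for $1\le i,j\le N$, with $\Delta(u_{ij})=\sum_b u_{ib}\otimes u_{bj}$. The relations are $\det_q=1$ and, for $i<k$ and $j<l$,
\begin{equation}\label{eqn:uu}
\begin{aligned}
u_{ij}u_{kj}&=q\,u_{kj}u_{ij}, &\qquad u_{ij}u_{il}&=q\,u_{il}u_{ij},\\
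u_{il}u_{kj}&=u_{kj}u_{il}, & u_{ij}u_{kl}-u_{kl}u_{ij}&=\nu\, u_{il}u_{kj}.
\end{aligned}
\end{equation}
The generators $E_i,F_i,K_i^{\pm1}$ of $U_q(\mathfrak{sl}_N)$ are regarded as elements of $A^\circ$. As in \cite{OS}, the $K_i$ are grouplike, $\Delta(E_i)=E_i\otimes K_i+1\otimes E_i$, and
\[
\langle E_i,u_{ab}\rangle=\delta_{a,i+1}\delta_{bi},\qquad
\langle K_i,u_{ab}\rangle=\delta_{ab}\,q^{\delta_{a,i+1}-\delta_{ai}}.
\]

The standard $R$-matrix defines a universal $r$-form $\mathbf r$ on $A$, once we choose $z\in\bC$ with $z^N=q^{-1}$ \cite[\S10.1]{KS}. We use this fact through the following properties of the \emph{$L$-functionals} $L_{ij}:=\mathbf r(-,u_{ij})\in A^\circ$.
\begin{enumerate}
\item[(L1)] We have $\Delta(L_{ij})=\sum_bL_{ib}\otimes L_{bj}$ and $\langle L_{ij},1\rangle=\delta_{ij}$, and $L_{ij}=0$ for $i>j$.
\item[(L2)] The assignment $u_{ij}\mapsto L_{ij}$ extends to an algebra anti-homomorphism $A\to A^\circ$.
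\item[(L3)] The only non-zero values on generators are $\langle L_{ii},u_{aa}\rangle=zq^{\delta_{ia}}$ and, for $i<j$, $\langle L_{ij},u_{ji}\rangle=z\nu$.
\end{enumerate}
By (L1), each $L_{kk}$ is grouplike, and so invertible. By (L2), the $L_{ij}$ satisfy \eqref{eqn:uu} with all products reversed. In particular,
\begin{equation}\label{eqn:LL}
L_{kl}L_{ij}-L_{ij}L_{kl}=\nu L_{il}L_{kj},\qquad\text{for } i<k,\ j<l.
\end{equation}
If $i=j$ or $k=l$, then $L_{kj}=0$ in \eqref{eqn:LL}. Together with the other three relations, this gives
\begin{equation}\label{eqn:diag}
L_{kk}L_{ij}=q^{\delta_{jk}-\delta_{ik}}L_{ij}L_{kk},\qquad\text{for all } i,j,k.
\end{equation}

The set $\Delta^+$ of positive roots consists of the $\alpha_{ij}=\alpha_i+\dots+\alpha_{j-1}$, for $1\le i<j\le N$. We have $(\alpha_{ij},\alpha_{kl})=\delta_{ik}+\delta_{jl}-\delta_{jk}-\delta_{il}$. We order $\Delta^+$ lexicographically, so that $\alpha_{ij}<\alpha_{kl}$ if $i<k$, or if $i=k$ and $j<l$. Roots $\beta=\alpha_{ij}$ and $\gamma=\alpha_{kl}$ are \emph{nested} if $i<k<l<j$. Equivalently, $(\beta,\gamma)=0$ and $\gamma\prec\beta$ in the root poset. In this case we put $\beta':=\alpha_{kj}$ and $\gamma':=\alpha_{il}$.

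\section{The Lusztig Calculus on $\OO_q(\mathrm{SU}_{n+1})$}

Here we prove the theorem at the level of the quantum group. Up to sign, the root vectors of \eqref{eqn:word} are the elements $E_{\alpha_{ij}}=E_{ji}$ defined by
\begin{equation}\label{eqn:roots}
E_{i+1,i}:=E_i,\qquad E_{ji}:=E_{j,i+1}E_i-q^{-1}E_iE_{j,i+1}\quad\text{for } j>i+1;
\end{equation}
see Appendix \ref{app}. Let $T$ denote their span.

\subsection{The Root Vectors as $L$-Functionals}

\begin{prop}\label{prop:L}
For all $i<j$, we have $E_{ji}=\nu^{-1}L_{ii}^{-1}L_{ij}$. Moreover,
\begin{equation}\label{eqn:coproduct}
\Delta(E_{ji})=1\otimes E_{ji}+\sum_{i<b\le j}E_{bi}\otimes L_{ii}^{-1}L_{bj},\qquad
\langle E_{ji},u_{ab}\rangle=\delta_{aj}\delta_{bi}.
\end{equation}
\end{prop}

\begin{proof}
Put $X_{ji}:=\nu^{-1}L_{ii}^{-1}L_{ij}$. By (L1) and (L3), these elements satisfy \eqref{eqn:coproduct}, so it suffices to show that they satisfy \eqref{eqn:roots}.

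The characters $L_{ii}^{-1}L_{i+1,i+1}$ and $K_i$ agree on the generators of $A$, and so are equal. Thus $X_{i+1,i}$ and $E_i$ both satisfy $\Delta(X)=X\otimes K_i+1\otimes X$. They too agree on the generators, and so are equal.

For $i<k<j$, relation \eqref{eqn:LL} gives $L_{kj}L_{ik}-L_{ik}L_{kj}=\nu L_{ij}L_{kk}$. Multiplying on the left by $\nu^{-2}L_{ii}^{-1}L_{kk}^{-1}$ and using \eqref{eqn:diag}, we get
\[
X_{jk}X_{ki}-q^{-1}X_{ki}X_{jk}=X_{ji}.
\]
For $k=i+1$, this is the recursion in \eqref{eqn:roots}.
\end{proof}

\begin{cor}\label{cor:tangent}
The space $T$ is a tangent space for $A$, with basis $\{E_\gamma\}_{\gamma\in\Delta^+}$. Let $e_{\alpha_{ij}}=e_{ji}$ denote the dual basis of $\Lambda^1$. Then $[u_{ab}]=e_{ab}$ for $a>b$, and $[u_{ab}]=0$ otherwise. The only non-zero actions of generators on $e_{lk}$ are
\begin{equation}\label{eqn:action}
e_{lk}\tl u_{jj}=q^{\delta_{jl}-\delta_{jk}}e_{lk}\quad\text{for all } j,\qquad
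e_{lk}\tl u_{jl}=\nu\, e_{jk}\quad\text{for } j>l.
\end{equation}
\end{cor}

\begin{proof}
The claims about $T$ and $[u_{ab}]$ follow from \eqref{eqn:coproduct}. The coproduct formula also gives $e_{lk}\tl a=\sum_{j\ge l}\langle L_{kk}^{-1}L_{lj},a\rangle\, e_{jk}$, and (L3) turns this into \eqref{eqn:action}.
\end{proof}

We picture the $e_{lk}$ as the entries of a strictly lower triangular matrix. By \eqref{eqn:action}, each column spans a submodule of $\Lambda^1$. Hence so does
\[
M_{\ge i}:=\mathrm{span}\{e_{lk}\mid l>k\ge i\}.
\]

\subsection{The Relations in Degree Two}

We bound $I^{(2)}$ from above using the $L$-functionals, and from below by one evaluation of $\omega$.

\begin{lem}\label{lem:upper}
If an element of $I^{(2)}$ has zero coefficient at $e_\beta\otimes e_\gamma$ for all $\beta\le\gamma$, then it is zero.
\end{lem}

\begin{proof}
Let $\alpha_{ij}<\alpha_{kl}$. By (L2), there are scalars $c,c'$ such that
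\[
L_{kl}L_{ij}=c\,L_{ij}L_{kl}+c'L_{il}L_{kj},
\]
where $c'=0$ unless $i<k$ and $j<l$. Multiply by $L_{ii}^{-1}L_{kk}^{-1}$ and use \eqref{eqn:diag}. This expresses $E_{lk}E_{ji}$ as a linear combination of $E_{ji}E_{lk}$ and, when $c'\ne0$, of $E_{li}\,L_{kk}^{-1}L_{kj}$. The latter is $0$, $E_{li}$ or $\nu E_{li}E_{jk}$, according as $k>j$, $k=j$ or $k<j$. Thus every product of two root vectors lies in
\[
T+\mathrm{span}\{E_\beta E_\gamma\mid\beta\le\gamma\}.
\]
If $x\in I$ and $\omega(x)$ is as in the statement, then $x$ annihilates this space by \eqref{eqn:omega}. Hence $\omega(x)=0$.
\end{proof}

\begin{lem}\label{lem:lower}
For $\beta=\alpha_{ij}\le\gamma=\alpha_{kl}$, the space $I^{(2)}$ contains
\begin{equation}\label{eqn:rho}
\rho_{\beta\gamma}:=e_{ji}\otimes e_{lk}+q^{\delta_{ik}}\sum_{b>i}(e_{lk}\tl u_{jb})\otimes e_{bi}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eqn:action}, $u_{bi}$ annihilates $M_{\ge i}$ whenever $b\ne i$. Since $\Delta(u_{ji})=\sum_bu_{jb}\otimes u_{bi}$, the element $u_{ji}$ annihilates both $M_{\ge i}$ and $M_{\ge i}\otimes M_{\ge i}$. These spaces contain, respectively,
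\[
[u_{lk}]=e_{lk}\qquad\text{and}\qquad\omega(u_{lk})=\sum_{k<b<l}e_{lb}\otimes e_{bk}.
\]
So $u_{lk}u_{ji}\in I$, and for $x=u_{lk}$ and $a=u_{ji}$ the first term of \eqref{eqn:product} vanishes. The second term reduces to $e_{ji}\otimes(e_{lk}\tl u_{ii})=q^{-\delta_{ik}}e_{ji}\otimes e_{lk}$. The third is the sum appearing in \eqref{eqn:rho}. Hence $\rho_{\beta\gamma}=q^{\delta_{ik}}\omega(u_{lk}u_{ji})$.
\end{proof}

\begin{thm}\label{thm:relations}
The elements $\rho_{\beta\gamma}$, for $\beta\le\gamma$, form a basis of $I^{(2)}$. Consequently, $\Lambda^\bullet$ is the algebra with generators $e_\gamma$, for $\gamma\in\Delta^+$, and the following defining relations, for $\beta\le\gamma$:
\begin{align*}
e_\beta\wedge e_\gamma&=-e_\gamma\wedge e_\beta-\nu\,e_{\beta'}\wedge e_{\gamma'}, &&\text{if $(\beta,\gamma)=0$ and $\gamma\prec\beta$,}\\
e_\beta\wedge e_\gamma&=-q^{(\beta,\gamma)}e_\gamma\wedge e_\beta, &&\text{otherwise.}
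\end{align*}
\end{thm}

\begin{proof}
We evaluate the sum in \eqref{eqn:rho} by \eqref{eqn:action}. Since $i\le k<l$, the term $b=j$ contributes $q^{(\beta,\gamma)}e_\gamma\otimes e_\beta$. The only other non-zero term is $b=l$ with $l<j$. It occurs exactly when the roots are nested, and it contributes $\nu\,e_{\beta'}\otimes e_{\gamma'}$. So the $\rho_{\beta\gamma}$ are the displayed relations.

As $\beta'>\gamma'$, the only basis tensor in $\rho_{\beta\gamma}$ whose roots are in weakly increasing order is $e_\beta\otimes e_\gamma$. Its coefficient is $1$, or $1+q^2\neq0$ when $\beta=\gamma$. The $\rho_{\beta\gamma}$ are therefore linearly independent. Moreover, by subtracting a linear combination of them from any element of $I^{(2)}$, we can remove all its weakly increasing terms. The remainder is zero by Lemma \ref{lem:upper}.
\end{proof}

\begin{eg}
The relations with $\beta=\gamma$ say that $e_\beta\wedge e_\beta=0$. For $n\le2$ there are no nested roots, so the generators commute up to scalars. For $n=3$ there is one nested pair, and it gives
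\[
e_{41}\wedge e_{32}=-e_{32}\wedge e_{41}-\nu\,e_{42}\wedge e_{31}.
\]
\end{eg}

\subsection{A Basis for the Quantum Exterior Algebra}

Formula \eqref{eqn:rho} says that an element of column $i$ moves past the later columns by acting on them with the matrix $(u_{jb})$. This is the multiplication rule of a smash product, and we use it to build a representation.

\begin{prop}\label{prop:dim}
We have $\dim\Lambda^\bullet\ge2^{|\Delta^+|}$.
\end{prop}

\begin{proof}
Let $\Lambda_{\ge i}$ be the quadratic algebra generated by $M_{\ge i}$, with space of relations $I^{(2)}\cap(M_{\ge i}\otimes M_{\ge i})$. This space is an intersection of submodules, so $\Lambda_{\ge i}$ is a right $A$-module algebra. By the subtraction argument above, the space is spanned by those $\rho_{\beta\gamma}$ with $e_\beta,e_\gamma\in M_{\ge i}$. Since $\Lambda_{\ge1}=\Lambda^\bullet$ and $\Lambda_{\ge N}=\bC$, it suffices to prove that
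\begin{equation}\label{eqn:step}
\dim\Lambda_{\ge i}\ \ge\ 2^{N-i}\dim\Lambda_{\ge i+1}.
\end{equation}

Let $\Xi$ be the $q$-exterior algebra with generators $\xi_{i+1},\dots,\xi_N$, and relations $\xi_b^2=0$ and $\xi_b\xi_c=-q\,\xi_c\xi_b$ for $b<c$. It has dimension $2^{N-i}$. On $\Lambda_{\ge i+1}\otimes\Xi$, let $M_{\ge i+1}$ act by left multiplication in the first factor, and let column $i$ act by
\[
e_{ji}\cdot(y\otimes\xi):=(-1)^{|y|}\sum_{b>i}(y\tl u_{jb})\otimes\xi_b\xi,
\]
where $y$ is homogeneous of degree $|y|$. We check that these operators satisfy the relations of $\Lambda_{\ge i}$. This is clear for the relations of $\Lambda_{\ge i+1}$.

Next let $k>i$. Since $\Lambda_{\ge i+1}$ is a module algebra,
\[
(e_{lk}\wedge y)\tl u_{jb}=\sum_c(e_{lk}\tl u_{jc})\wedge(y\tl u_{cb}).
\]
Only $c=j$ and $c=l$ can contribute, and both exceed $i$. Thus, as operators,
\[
e_{ji}\,e_{lk}=-\sum_{c>i}(e_{lk}\tl u_{jc})\,e_{ci},
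\]
which is the relation \eqref{eqn:rho}.

It remains to check that $e_{ji}e_{ji}=0$, and that $e_{ji}e_{li}+q\,e_{li}e_{ji}=0$ for $j<l$. For any $j,l>i$, we have
\[
e_{ji}e_{li}\cdot(y\otimes\xi)=\sum_{b,c>i}(y\tl u_{lc}u_{jb})\otimes\xi_b\xi_c\xi=\sum_{i<b<c}(y\tl D_{jl}^{bc})\otimes\xi_c\xi_b\xi,
\]
where $D^{bc}_{jl}:=u_{lb}u_{jc}-q\,u_{lc}u_{jb}$. By \eqref{eqn:uu}, $D^{bc}_{jj}=0$ and, for $j<l$,
\[
D^{bc}_{jl}+qD^{bc}_{lj}=(1-q^2)u_{jc}u_{lb}+q(u_{jb}u_{lc}-u_{lc}u_{jb})=(1-q^2+q\nu)u_{jc}u_{lb}=0.
\]

So $\Lambda_{\ge i+1}\otimes\Xi$ is a $\Lambda_{\ge i}$-module. It is generated by $1\otimes1$, because $e_{ji}\cdot(1\otimes\xi)=1\otimes\xi_j\xi$. This proves \eqref{eqn:step}.
\end{proof}

\begin{thm}\label{thm:basis}
Fix any total order on $\Delta^+$. The monomials $e_{\gamma_1}\wedge\dots\wedge e_{\gamma_k}$, with $\gamma_1,\dots,\gamma_k$ strictly increasing in this order, form a basis of $\Lambda^k$. In particular,
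\[
\dim\Lambda^k=\binom{|\Delta^+|}{k},\qquad\dim\Lambda^\bullet=2^{|\Delta^+|}.
\]
\end{thm}

\begin{proof}
Give $e_{ji}$ the score $ij$, and give a monomial the sum of the scores of its factors. In a nested relation, the score of $e_{\beta'}\wedge e_{\gamma'}$ exceeds that of the other two terms by $(k-i)(j-l)>0$. Modulo monomials of the same degree and higher score, the generators therefore commute up to non-zero scalars and square to zero. By downward induction on the score in each degree, the ordered monomials span $\Lambda^\bullet$. There are $2^{|\Delta^+|}$ of them, so they form a basis by Proposition \ref{prop:dim}.
\end{proof}

\section{Restriction to the Quantum Flag Manifolds}

We now pass from $A$ to its homogeneous spaces. One lemma serves for both the Grassmannians and the full flag manifold.

\subsection{A General Lemma}

For a subspace $M\subseteq\Lambda^1$, let $M^{\wedge k}\subseteq\Lambda^k$ be the span of the $k$-fold products of its elements.

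\begin{lem}\label{lem:restrict}
Let $B\subseteq A$ be a subalgebra with $\Delta(B)\subseteq A\otimes B$. If $M:=\{[b]\mid b\in B\}$ is an $A$-submodule of $\Lambda^1$, then $A\,\Omega^k(B)=A\otimes M^{\wedge k}$ for all $k$.
\end{lem}

\begin{proof}
The identities $\adel b=b_{(1)}[b_{(2)}]$ and $[b]=S(b_{(1)})\adel b_{(2)}$ show that $A\,\adel B=AM$. By \eqref{eqn:dga}, each $AM^{\wedge k}$ is closed under right multiplication by $A$. Hence
\[
AM^{\wedge k}\wedge\adel B=AM^{\wedge k}\wedge A\,\adel B=AM^{\wedge k}\wedge AM=AM^{\wedge(k+1)}.
\]
Since $\Omega^{k+1}(B)=\Omega^k(B)\wedge\adel B$, the claim follows by induction.
\end{proof}

\subsection{The Quantum Grassmannians}

Fix $1\le r\le n$. Let $U_q(\mathfrak l)$ be generated by all the $K_i^{\pm1}$, and by the $E_i,F_i$ with $i\ne r$. Its invariants under $\tr$ form the quantum Grassmannian $G=\OO_q(\mathrm{Gr}_{N,r})$. Put $J:=\{\alpha_{ij}\mid i\le r<j\}$.

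The following facts are used in this subsection only. The anti-holomorphic Heckenberger--Kolb calculus on $G$ is the first-order calculus whose tangent space has as a basis the restrictions to $G$ of the $E_\gamma$, for $\gamma\in J$. The $k$-forms of its maximal prolongation $\Gamma^\bullet$ have dimension $\binom{|J|}{k}$ \cite[\S3]{HKdR}. Moreover, $A$ is faithfully flat over $G$ \cite{MS}. So, by Takeuchi's equivalence \cite{Tak}, a map of left $A$-covariant left $G$-modules is bijective if it becomes bijective under $\mathcal F\mapsto\mathcal F/G^+\mathcal F$.

\begin{prop}
The restriction $\Omega^\bullet(G)$ is isomorphic to $\Gamma^\bullet$.
\end{prop}

\begin{proof}
If $\gamma\notin J$, then $E_\gamma\in U_q(\mathfrak l)^+$ annihilates $G$. Thus $\adel b=\sum_{\gamma\in J}(E_\gamma\tr b)e_\gamma$ for $b\in G$. It follows that $\Omega^1(G)\cong\Gamma^1$, and maximality gives a covariant surjection $p:\Gamma^\bullet\to\Omega^\bullet(G)$. It also follows that the classes $[b]$, for $b\in G$, form the space $M=\mathrm{span}\{e_\gamma\mid\gamma\in J\}$, which is a submodule by \eqref{eqn:action}.

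By Lemma \ref{lem:restrict}, $\e\otimes\mathrm{id}$ maps $\Omega^k(G)/G^+\Omega^k(G)$ onto $M^{\wedge k}$. By Theorem \ref{thm:basis}, the latter has dimension at least $\binom{|J|}{k}$. So $p$ is bijective modulo $G^+$ in each degree, and hence bijective.
\end{proof}

\subsection{The Full Quantum Flag Manifold}

Let $\mathcal P$ be the weight lattice. The algebra $A$ is graded by the weight spaces
\[
\EE_\lambda:=\{a\in A\mid K_i\tr a=q^{(\alpha_i,\lambda)}a\text{ for all }i\},\qquad\lambda\in\mathcal P,
\]
and the full quantum flag manifold is $B=\OO_q(\mathrm F_N):=\EE_0$. We have $u_{ab}\in\EE_{\mu_b}$ and $S(u_{ab})\in\EE_{-\mu_a}$, where $\mu_1,\dots,\mu_N$ are the weights of the defining representation, and $\mu_j-\mu_i=\alpha_{ij}$.

For each $\lambda\in\mathcal P$, there is a finite sum
\begin{equation}\label{eqn:strong}
1=\sum_sa_s'a_s,\qquad a'_s\in\EE_{-\lambda},\ a_s\in\EE_\lambda.
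\end{equation}
Indeed, the set of $\lambda$ with this property is closed under addition. It contains each $\mu_b$, since $1=\sum_cS(u_{bc})u_{cb}$. The $\mu_b$ sum to zero, so they generate $\mathcal P$ as a monoid.

It follows that the line module $\EE_\lambda$ has dimension one. For $f\in\EE_\lambda$, we have $f=\sum_s(fa_s')a_s\equiv\e(f)\sum_s\e(a_s')a_s$ modulo $B^+\EE_\lambda$, and $\e$ does not vanish on $\EE_\lambda$.

Now give $e_\gamma$ the weight $-\gamma$. The relations of Theorem \ref{thm:relations} are homogeneous, as are the rules \eqref{eqn:dga} for the generators $a=u_{bc}$. Thus $\Omega^\bullet=\bigoplus_\lambda\Omega^\bullet_\lambda$ is a $\mathcal P$-graded algebra, and $\adel$ preserves weights.

Recall that a tangent space for $B$ is a subspace of $B^\circ$ that vanishes on $1$, is stable under the $K_i$, and spans a right coideal together with $1$.

\begin{thm}\label{thm:flag}
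The root vectors restrict to a basis of a tangent space for $B=\OO_q(\mathrm F_N)$. Moreover, as left $A$-covariant left $B$-modules,
\[
\Omega^k(B)=\Omega^k_0\cong\bigoplus_{\gamma_1<\dots<\gamma_k}\EE_{\gamma_1+\dots+\gamma_k}.
\]
In particular, $\Omega^k(B)$ has the classical dimension $\binom{|\Delta^+|}{k}$.
\end{thm}

\begin{proof}
We have $\langle E_\gamma,S(u_{ii})\rangle=\langle S(E_\gamma),u_{ii}\rangle=0$, because $S(E_\gamma)$ shifts weights by $\gamma\ne0$. So, for $i<j$, the element $S(u_{ii})u_{ji}\in B$ has class $e_{ji}$ by \eqref{eqn:bracket}. The restrictions of the $E_\gamma$ to $B$ are therefore linearly independent. They are weight vectors, and the coideal property is inherited from Corollary \ref{cor:tangent}.

Lemma \ref{lem:restrict} now applies with $M=\Lambda^1$, and gives $\Omega^k=A\,\Omega^k(B)$. Since $\Omega^k(B)\subseteq\Omega_0^k$, taking components of weight zero gives $\Omega^k_0=\Omega^k(B)$. By Theorem \ref{thm:basis}, this is the direct sum of the spaces $\EE_{\gamma_1+\dots+\gamma_k}\,e_{\gamma_1}\wedge\dots\wedge e_{\gamma_k}$.
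\end{proof}

The differential is determined by
\[
\adel u_{ab}=\sum_{c>b}u_{ac}\,e_{cb},\qquad\adel e_{ji}=-\sum_{i<b<j}e_{jb}\wedge e_{bi}.
\]
When $q=1$, the relations make the $e_\gamma$ anticommute with each other and commute with $A$, and these two formulas are the classical Maurer--Cartan equations for $\adel$. Thus $\Omega^\bullet(B)$ is a direct $q$-deformation of the anti-holomorphic Dolbeault complex of the flag manifold.

\begin{remark}
The Hopf algebra automorphism of $U_q(\mathfrak{sl}_N)$ that replaces each index $i$ by $N-i$ conjugates Lusztig's automorphism $T_i$ to $T_{N-i}$. So it carries the root vectors of \eqref{eqn:word} to those of the other nice decomposition. The dual automorphism of $A$ preserves $B$, and transports all of the above to that decomposition.
\end{remark}

\section{The Borel--Weil Theorem}

The grading also supplies the holomorphic structures on the line modules. Multiplication $\Omega^k(B)\otimes_B\EE_\lambda\to\Omega^k_\lambda$ is bijective: in the notation of \eqref{eqn:strong}, its inverse is $w\mapsto\sum_swa_s'\otimes a_s$. Hence $\adel$ restricts to a map
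\[
\adel:\EE_\lambda\to\Omega^1_\lambda\cong\Omega^1(B)\otimes_B\EE_\lambda,\qquad f\mapsto\sum_{\gamma\in\Delta^+}(E_\gamma\tr f)\,e_\gamma.
\]
This is a covariant connection by the Leibniz rule, and it is flat because $\adel^{\,2}=0$. It is the connection considered in \cite[\S6]{OS}. We denote its kernel by $H^0_{\adel}(\EE_\lambda)$.

\begin{thm}
If $\lambda$ is dominant, then $H^0_{\adel}(\EE_\lambda)$ is the irreducible $U_q(\mathfrak{sl}_N)$-module of highest weight $-w_0(\lambda)$. Otherwise $H^0_{\adel}(\EE_\lambda)=0$.
\end{thm}

\begin{proof}
As in \cite{OS}, the kernel consists of the highest weight vectors of weight $\lambda$ for the action $\tr$. In the Peter--Weyl decomposition $A\cong\bigoplus_\mu V_\mu^*\otimes V_\mu$, where $\mu$ runs over the dominant weights, this action is on the second factor. So the kernel is $V_\lambda^*\otimes v_\lambda$ if $\lambda$ is dominant, with $v_\lambda$ a highest weight vector, and is zero otherwise. The module $V_\lambda^*$ has highest weight $-w_0(\lambda)$.
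\end{proof}

\appendix

\section{The Root Vectors of the Nice Decomposition}\label{app}

For completeness we derive \eqref{eqn:roots}, by the same routine calculation as in \cite[Appendix A]{OS}. Lusztig's algebra automorphisms $T_i$ of $U_q(\mathfrak{sl}_N)$ \cite{Lusztig}, \cite[\S6.2]{KS} fix $E_k$ when $|i-k|>1$. When $|i-k|=1$, they satisfy
\[
T_i(E_k)=-(E_iE_k-q^{-1}E_kE_i),\qquad T_iT_k(E_i)=E_k.
\]
The root vectors of a reduced word $s_{i_1}\cdots s_{i_d}$ are the elements $T_{i_1}\cdots T_{i_{t-1}}(E_{i_t})$. Put $C_r:=T_nT_{n-1}\cdots T_r$, with $C_{n+1}:=\mathrm{id}$. For \eqref{eqn:word}, the root vectors are then
\[
C_1C_2\cdots C_{m-1}\,C_{k+1}(E_k),\qquad 1\le m\le k\le n.
\]

For $k<n$, the automorphism $C_{k+2}$ fixes $E_k$, and so
\[
C_{k+1}(E_k)=-\big(C_{k+2}(E_{k+1})E_k-q^{-1}E_k\,C_{k+2}(E_{k+1})\big).
\]
Downward induction on $k$ gives $C_{k+1}(E_k)=\pm E_{n+1,k}$. Next, for $r<p\le n$,
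\[
C_r(E_p)=C_{p+1}T_pT_{p-1}(E_p)=C_{p+1}(E_{p-1})=E_{p-1}.
\]
Hence $C_r(E_{ji})=E_{j-1,i-1}$ whenever $i>r$. The root vector labelled by $(m,k)$ is therefore $\pm E_{n+2-m,\,k+1-m}$, and each $E_{ji}$ occurs exactly once.

\end{document}
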